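\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ol}{\overline}
\newcommand{\lto}{\longrightarrow}

\title[Mumford-Tate and Shafarevich conjectures.]
{A short proof that the generalised Mumford-Tate, Isogeny and
Shafarevich conjectures are equivalent.}
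\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Ullmo et Yafaev ont \'etabli l'\'equivalence de trois conjectures portant
sur les points alg\'ebriques des vari\'et\'es de Shimura. Nous en donnons
une preuve courte, o\`u la finitude r\'esulte du principe des tiroirs.
\end{abstract}
\begin{abstract}
Ullmo and Yafaev established the equivalence of three conjectures on
algebraic points of Shimura varieties. We give a short proof, in which
finiteness comes from the pigeonhole principle.
\end{abstract}
\tableofcontents

\section{Introduction.}

Consider an abelian variety $A$ over a number field $L$, and a prime $l$.
By the theorems of Faltings \cite{Fa}, the Galois module $V_l(A)$ is
semi-simple with commutant $\End_L(A)\otimes\QQ_l$, and the isogeny class
of $A$ over $L$ is finite up to isomorphism. The Mumford-Tate conjecture
predicts more: after a finite extension of $L$, the image of the Galois
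group should be Zariski dense in the Mumford-Tate group.

Ullmo and Yafaev \cite{UY} replace $A$ by an algebraic point of a Shimura
variety $\Sh_K(G,X)$, and the homology of $A$ by an arbitrary
representation of $G$. The three statements become the \emph{Isogeny},
\emph{generalised Shafarevich} and \emph{generalised Mumford-Tate}
conjectures. The main theorem of \cite{UY} says that these are equivalent.
Our purpose is to give a short proof of it (theorem \ref{main}).

Most of the work in \cite{UY} goes into deducing the Shafarevich conjecture
from the Mumford-Tate conjecture. Following an idea of Clozel, the authors
integrate over powers of the Galois image and use the closedness of the
conjugacy class of a generic tuple. They then study normalisers of compact
open subgroups, and conclude by the finiteness of a set of double cosets
in the centraliser of the Mumford-Tate group.

We replace all of this by one observation. Let $\Lambda$ be the given
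lattice, and represent an isogenous structure by a lattice
$W\supset\Lambda$ with $[W:\Lambda]$ minimal. If this index is large, then
$W$ has a short vector, and hence there is a small map
$f\colon\Lambda\to W$ of rank one and positive trace. Averaging $f$ over
the Galois group preserves its trace. Under the Isogeny conjecture it
yields, after clearing a fixed denominator, a small endomorphism $e$ of the
Hodge structure with $e\Lambda\subset W$. Then $0<\det(1-e)<1$, and
$(1-e)^{-1}W$ contradicts the minimality of $W$.

The opposite direction is shortened too. In \cite{UY} it passes through the
Isogeny conjecture, by taking limits of isogenies and comparing
centralisers. We go straight from Shafarevich to Mumford-Tate, by noting
that finiteness makes one open subgroup of the Mumford-Tate group preserve
all the Galois-stable lattices.

It is known in other settings that semi-simplicity and the Tate property
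lead to finiteness. The closest argument is that of Zarhin
\cite[section 7]{Za} for abelian varieties over complex function fields. It
quotes the Jordan-Zassenhaus theorem \cite[thm.~26.4]{Re}, whose usual
proof goes through the structure of semi-simple algebras and the finiteness
of ideal classes in division algebras. Over finite fields, Gao \cite{Gao}
quotes instead the finiteness of the direct factors of an abelian variety.
Richard and Yafaev \cite{RY} give a group-theoretic criterion for an
$S$-Hecke orbit to have finitely many rational points. Our argument quotes
no finiteness theorem for lattices, class numbers or double cosets.

Several ingredients are classical. The lattices in the proof of proposition
\ref{stable} are those of Tate \cite{Ta}. The use of the regular
representation just after it is Chevalley's (see \cite[5.1]{Bo}), whose
theorem is also used in \cite{UY}. The averaging map is the Reynolds
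operator, and using such a map with a bounded denominator is the integral
form of Maschke's argument. The pigeonhole principle plays the same part as
in the classical proofs of the finiteness of the class number. The step
that we have not found elsewhere is the descent by $1-e$ in lemma
\ref{descent}.

\subsection{Notations and conventions.}

We fix a prime $l$ and a number field $L\subset\CC$, and put
$\Gamma=\Gal(\ol L/L)$. For an abelian group $W$ and a prime $p$ we write
$W_p=W\otimes_\ZZ\ZZ_p$. Lattices have full rank. A lattice $W$ in a
$\QQ$-vector space consists of the vectors lying in every $W_p$, and $W_l$
can be replaced by any other $\ZZ_l$-lattice without changing the remaining
completions.

We use three standard facts on finite dimensional representations in
characteristic zero. Those of a reductive group are semi-simple. For any
group, a tensor product of semi-simple representations is semi-simple
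\cite[p.~88]{Ch}. Lastly, if $P$ is a semi-simple representation of
$\Gamma$, an endomorphism of $P$ commuting with $\End_\Gamma(P)$ is a linear
combination of elements of $\Gamma$ (the double commutant theorem).

Hodge structures are finite direct sums of polarisable pure ones. As in
\cite{UY}, morphisms need not respect polarisations. The Mumford-Tate group
$M_h$ of a rational Hodge structure $h$ is connected and reductive, and its
commutant is the algebra of endomorphisms of $h$.

As in \cite{UY}, Shimura data $(G,X)$ satisfy conditions
(2.1.1.1)--(2.1.1.5) of \cite{De}. The limit $\Sh(G,X)$ of the varieties
$\Sh_K(G,X)$ then has complex points $G(\QQ)\backslash X\times G(\AAA_f)$,
which we write $[s,g]$. The tower and its right $G(\AAA_f)$-action are
defined over the reflex field, and a morphism of Shimura data induces a
morphism of towers over the compositum of the reflex fields (see \cite{De},
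or \cite[thm.~5.28 and sections 12--14]{Mi}).

\subsection{Contents of the paper.}

Sections 2 and 3 set up the objects introduced in \cite{UY}, with proofs of
the few properties we need, and record the easy implication from
Mumford-Tate to Isogeny. The new arguments are all in section 4.

\section{The Galois representation of a rational point.}

We recall here the construction of \cite[section 2]{UY}. Let $(G,X)$ be a
Shimura datum whose reflex field lies in $L$. Let $K=K_l\times K^l$ be a
neat compact open subgroup of $G(\AAA_f)$, where $K_l\subset G(\QQ_l)$ and
$K^l$ is the factor away from $l$. Let $s\in X$ be such that the image $x$
of $[s,1]$ in $\Sh_K(G,X)$ is $L$-rational, and let $M\subset G$ be the
Mumford-Tate group of $s$.

The stabiliser of $s$ in the arithmetic group $G(\QQ)\cap K$ is finite by
(2.1.1.5), hence trivial by neatness. So $k\mapsto[s,k]$ is a bijection from
$K$ to the fibre of $\Sh(G,X)$ over $x$. Since the actions of $\Gamma$ and
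$K$ on this fibre commute, the rule
$$
\sigma[s,1]=[s,\rho_x(\sigma)]
$$
defines a continuous homomorphism $\rho_x\colon\Gamma\to K$. We call
$\rho_{x,l}$ its component in $K_l$, and $H\subset G_{\QQ_l}$ the Zariski
closure of $\rho_{x,l}(\Gamma)$.

\begin{lem}
The identity component of $H$ lies in $M_{\QQ_l}$.
\end{lem}
\begin{proof}
Put $X_M=M(\RR)s$ and $K_M=K\cap M(\AAA_f)$. The morphism
$\Sh_{K_M}(M,X_M)\to\Sh_K(G,X)$ is defined over a number field. Its complex
fibres are countable, hence finite. The image of $[s,1]$ in
$\Sh_{K_M}(M,X_M)$ lies over $x$, so it is rational over a finite extension
$L'$ of $L$ containing the reflex field of $(M,X_M)$. Each
$\sigma\in\Gal(\ol L/L')$ therefore moves $[s,1]\in\Sh(M,X_M)$ by an element
of $K_M$. Mapping to $\Sh(G,X)$ gives $\rho_x(\sigma)\in K_M$.
\end{proof}

We adopt the standing convention of \cite[section 4.1]{UY} that $L$ has been
enlarged so as to make $H$ connected. Thus
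\begin{equation}\label{HM}
H\subset M_{\QQ_l}.
\end{equation}

\section{Integral structures and the Tate property.}

This section describes isogeny classes in terms of lattices and states the
first two conjectures.

\subsection{Definitions.}

\begin{defi}
Let $\Lambda$ be a lattice in a finite dimensional $\QQ$-vector space $V$,
let $h$ be a Hodge structure on $V$ with endomorphism algebra
$E\subset\End(V)$, and let $\rho\colon\Gamma\to\GL(\Lambda_l)$ be a
continuous representation. The triple $\cV=(\Lambda,h,\rho)$ is an
\emph{$(\infty,l)$-integral structure}, or briefly a \emph{structure}, if
$$
E_l\subset\End_\Gamma(V_l).
$$
It is \emph{Tate} if equality holds and the $\Gamma$-module $V_l$ is
semi-simple.
\end{defi}

In \cite{UY} both sides are intersected with $\End(\Lambda_l)$, which gives
equivalent conditions.

\begin{defi}
An \emph{$l$-isogeny} from $(\Lambda,h,\rho)$ to $(\Lambda',h',\rho')$ is an
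injection $\Lambda\to\Lambda'$ which respects the Hodge structures and the
Galois actions, and whose cokernel has order a power of $l$. It is an
\emph{isomorphism} if it is bijective. A structure has the
\emph{Shafarevich property} if the structures $l$-isogenous to it fall into
finitely many isomorphism classes.
\end{defi}

\begin{defi}
Let $x$ be as in section 2. Let $\mu\colon G\to\GL(V)$ be a representation
over $\QQ$ and $\Lambda\subset V$ a lattice with $\Lambda_l$ stable under
$K_l$. We say that $(\Lambda,\mu\circ s,\mu\circ\rho_{x,l})$ is
\emph{attached to $x$}. A triple attached to some point is \emph{of Shimura
type}.
\end{defi}

The Mumford-Tate group of $\mu\circ s$ is $\mu(M)$, so such a triple is a
structure by (\ref{HM}). As $K_l$ is compact, a suitable $\Lambda$ exists for
every $\mu$.

Given a structure $\cV=(\Lambda,h,\rho)$, let $\cL$ be the set of lattices
$W\subset V$ such that $W_l$ is $\Gamma$-stable and $W_p=\Lambda_p$ for all
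$p\neq l$. Every $\Gamma$-stable lattice of $V_l$ is $W_l$ for some
$W\in\cL$.

\begin{lem}\label{dictionary}
Up to isomorphism, the structures $l$-isogenous to $\cV$ are the
$(W,h,\rho)$ with $W\in\cL$. Two of these are isomorphic if and only if the
lattices are in the same $E^\times$-orbit. If $\cV$ is of Shimura type, then
so are all the $(W,h,\rho)$.
\end{lem}
\begin{proof}
An $l$-isogeny identifies the two rational spaces, and carries the second
lattice to an element of $\cL$. Conversely, for $W\in\cL$, multiplication by
a large power of $l$ is an $l$-isogeny $\Lambda\to W$. An isomorphism
$W\to W'$ is given by an element $g\in E^\times$ with $gW=W'$, and any such
$g$ commutes with $\Gamma$.

Suppose that $\cV$ is attached to $x$ by means of $\mu$. Let $K'_l$ be the
stabiliser of $W_l$ in $K_l$. The neat compact open subgroup
$K'=K'_l\times K^l$ contains $\rho_x(\Gamma)$. Hence the image $x'$ of
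$[s,1]$ in $\Sh_{K'}(G,X)$ is $L$-rational, $\rho_{x'}=\rho_x$, and
$(W,h,\rho)$ is attached to $x'$.
\end{proof}

\begin{conj}[generalised Mumford-Tate and Isogeny conjectures]
The generalised Mumford-Tate conjecture for $x$ is the equality
$H=M_{\QQ_l}$. The Isogeny conjecture for $x$ is that all structures attached
to $x$ are Tate.
\end{conj}

\subsection{Mumford-Tate implies the Isogeny conjecture.}

\begin{prop}\label{easy}
Let $\cV=(\Lambda,h,\rho)$ be a structure such that $\rho(\Gamma)$ is a
Zariski dense subgroup of $M_{h,\QQ_l}$. Then $\cV$ is Tate. If
$H=M_{\QQ_l}$, this applies to every structure attached to $x$.
\end{prop}
\begin{proof}
The group $\Gamma$ and the reductive group $M_{h,\QQ_l}$ have the same stable
subspaces in $V_l$ and the same commutant, namely $E_l$. For a structure
attached to $x$, the Zariski closure of the Galois image is $\mu(H)$ and the
Mumford-Tate group is $\mu(M)$.
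\end{proof}

\section{Finiteness of isogeny classes.}

We now state the third conjecture and prove the equivalence.

\begin{conj}[generalised Shafarevich conjecture]
For every structure $\cV$ attached to $x$, there are up to isomorphism only
finitely many structures of Shimura type $l$-isogenous to $\cV$.
\end{conj}

By lemma \ref{dictionary} the words `of Shimura type' can be deleted, so this
is assertion (3) below. The following is the main theorem of \cite{UY}
(theorems 4.3 and 5.2 there).

\begin{teo}\label{main}
For each point $x$ as in section 2, the following are equivalent.
\begin{enumerate}
\item $H=M_{\QQ_l}$.
\item Every structure attached to $x$ is Tate.
\item Every structure attached to $x$ has the Shafarevich property.
\end{enumerate}
This remains true if only faithful representations of $G$ are allowed in
{\rm (2)} and {\rm (3)}.
\end{teo}

Proposition \ref{easy} shows that (1) implies (2). We prove in section
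\ref{ShMT} that (3) for faithful representations implies (1), and in section
\ref{IsSh} that (2) implies (3), one structure at a time.

\subsection{Generalised Shafarevich implies Mumford-Tate.}\label{ShMT}

\begin{prop}\label{stable}
Let $(\Lambda,h,\rho)$ be a structure with the Shafarevich property. Every
$\Gamma$-stable subspace $U$ of $V_l$ is stable under $M_{h,\QQ_l}$.
\end{prop}
\begin{proof}
By lemma \ref{dictionary}, $\cL$ is covered by the $E^\times$-orbits of
finitely many lattices $W^1,\dots,W^r$. Let $C$ be the subgroup of
$M_h(\QQ_l)$ preserving each $W^i_l$. It is open, hence Zariski dense in the
connected group $M_{h,\QQ_l}$. Since $C$ commutes with $E^\times$, it
preserves $W_l$ for all $W\in\cL$, that is, every $\Gamma$-stable lattice of
$V_l$. It therefore preserves
$$
\bigcap_{k\geq0}\bigl((U\cap\Lambda_l)+l^k\Lambda_l\bigr)=U\cap\Lambda_l .
$$
So $U$ is stable under $C$, and by density under $M_{h,\QQ_l}$.
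\end{proof}

\begin{proof}[Proof that {\rm (3)} implies {\rm (1)}]
In view of (\ref{HM}), we must show that a regular function
$\varphi\in\QQ_l[G]$ which vanishes on $H$ vanishes on $M_{\QQ_l}$. Let $G$
act on $\QQ[G]$ by $(g\psi)(y)=\psi(yg)$. Any finite subset of $\QQ[G]$ lies
in a finite dimensional subrepresentation \cite[1.9]{Bo}. Choose such a
subrepresentation $V$ with $\varphi\in V_l$. We can make it faithful by
including generators of the algebra $\QQ[G]$.

The space $U$ of functions in $V_l$ vanishing on $H$ is stable under $H$,
hence under $\Gamma$. By (3) and proposition \ref{stable} it is stable under
$M_{\QQ_l}$. Thus, for $m\in M(\ol\QQ_l)$, the function $m\varphi$ vanishes
on $H$, and $\varphi(m)=(m\varphi)(1)=0$.
\end{proof}

\subsection{The Isogeny conjecture implies generalised Shafarevich.}
\label{IsSh}

\begin{teo}\label{finite}
Every Tate structure has the Shafarevich property.
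\end{teo}

We begin with the descent described in the introduction.

\begin{lem}\label{descent}
Let $\Lambda$ be a lattice in $V$, let $E\subset\End(V)$ be a
$\QQ$-subalgebra containing $1$, and let $\pi\colon\End(V)\to E$ be a linear
map such that
\begin{equation}\label{pi}
\pi(ef)=e\,\pi(f),\qquad \tr\pi(f)=\tr f
\end{equation}
for all $e\in E$ and $f\in\End(V)$. Fix an integer $N\geq1$, and call a
lattice $W\subset V$ \emph{admissible} if, for all $f\in\End(V)$,
$$
f\Lambda\subset W\quad\Longrightarrow\quad N\pi(f)\Lambda\subset W .
$$
Then the admissible lattices form finitely many $E^\times$-orbits.
\end{lem}
\begin{proof}
By the first identity in (\ref{pi}), $E^\times$ permutes the admissible
lattices.

Identify $\Lambda$ with $\ZZ^n$ and put $\|w\|=\max_i|w_i|$. For a non-zero
$w\in V$, choose $j$ with $|w_j|=\|w\|$ and define
$$
f_w(v)=\sgn(w_j)\,v_j\,w,\qquad g_w=1-N\pi(f_w)\in E .
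$$
Then $f_w\Lambda=\ZZ w$, the entries of $f_w$ are at most $\|w\|$ in absolute
value, and $\tr f_w=\|w\|$. Since $\pi$ is linear and preserves the trace,
expanding the determinant gives
$$
\det g_w=1-N\|w\|+O(\|w\|^2)\qquad\mbox{as } \|w\|\to0,
$$
with a constant depending only on $n$, $N$ and $\pi$. Fix an integer $q\geq1$
such that $0<\det g_w<1$ whenever $0<\|w\|<1/q$. For these $w$ we have
$g_w\in E^\times$, because $g_w^{-1}$ is a polynomial in $g_w$.

Consider an orbit of admissible lattices. As $\QQ^\times\subset E^\times$, it
has members $W\supset\Lambda$. Choose one with $[W:\Lambda]$ minimal. We claim
that $[W:\Lambda]\leq q^n$. This proves the lemma, since only finitely many
lattices contain $\Lambda$ with a given index.

Suppose that $[W:\Lambda]>q^n$. The cube $[0,1)^n$ contains $[W:\Lambda]$
points of $W$ and is a union of $q^n$ half-open cubes of side $1/q$. Two of
the points lie in the same small cube, and their difference $w\in W$
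satisfies $0<\|w\|<1/q$. Now $f_w\Lambda\subset W$, so
$N\pi(f_w)\Lambda\subset W$ by admissibility. As $\Lambda\subset W$, we get
$g_w\Lambda\subset W$. The lattice $g_w^{-1}W$ thus belongs to our orbit and
contains $\Lambda$, with index
$$
[g_w^{-1}W:\Lambda]=[W:g_w\Lambda]=\det(g_w)\,[W:\Lambda]<[W:\Lambda].
$$
This contradicts the choice of $W$.
\end{proof}

\begin{proof}[Proof of theorem \ref{finite}]
Let $(\Lambda,h,\rho)$ be Tate. By lemmas \ref{dictionary} and \ref{descent},
it is enough to find $\pi$ and $N$ for which every $W\in\cL$ is admissible.

The $\Gamma$-module $\End(V_l)=V_l\otimes V_l^*$ is semi-simple, and its
space of invariants is $E_l$. Let $\pi_l$ be the projection onto $E_l$ along
the other isotypic components. It commutes with all $\Gamma$-endomorphisms of
$\End(V_l)$. By the double commutant theorem, there are finitely many
$c_i\in\QQ_l$ and $u_i\in\rho(\Gamma)$ such that
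\begin{equation}\label{average}
\pi_l(f)=\sum_i c_i\,u_ifu_i^{-1}\qquad\mbox{for all } f\in\End(V_l).
\end{equation}
Taking $f=1$ gives $\sum_i c_i=1$. As the $u_i$ commute with $E_l$, it
follows that $\pi_l$ satisfies both identities (\ref{pi}) over $\QQ_l$.

In particular $\tr(e\,\pi_l(f))=\tr(ef)$ for $e\in E_l$. So the kernel of
$\pi_l$ is orthogonal to $E_l$ for the non-degenerate form $\tr(ab)$ on
$\End(V_l)$. By dimension, it equals $E^\perp\otimes\QQ_l$. The kernel and
image of $\pi_l$ are thus defined over $\QQ$, and $\pi_l$ comes from a
projection $\pi\colon\End(V)\to E$ satisfying (\ref{pi}).

Choose $N\geq1$ such that $Nc_i\in\ZZ_l$ for all $i$ and such that $N\pi$
maps $\End(\Lambda)$ to itself. Let $W\in\cL$, and let $f\in\End(V)$ satisfy
$f\Lambda\subset W$. We check that
$$
N\pi(f)\Lambda_p\subset W_p
$$
for every prime $p$. For $p=l$ this follows from (\ref{average}), as the
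$u_i$ preserve both $\Lambda_l$ and $W_l$. For $p\neq l$ we have
$W_p=\Lambda_p$, so $f$ lies in $\End(\Lambda_p)$, and then so does $N\pi(f)$.
Hence $W$ is admissible.
\end{proof}

The proof of theorem \ref{main} is complete.

\subsection{Consequences for a single structure.}

Section 5 of \cite{UY} also contains statements about structures which need
not be of Shimura type. They follow at once.

\begin{cor}\label{single}
Let $\cV=(\Lambda,h,\rho)$ be a structure.

{\rm (a)} If $\rho(\Gamma)$ is a Zariski dense subgroup of $M_{h,\QQ_l}$, for
instance an open subgroup of $M_h(\QQ_l)$, then $\cV$ has the Shafarevich
property.

{\rm (b)} $\cV$ is Tate if and only if $\cV\oplus\cV$ has the Shafarevich
property.
\end{cor}
\begin{proof}
Part (a) combines proposition \ref{easy} and theorem \ref{finite}.

If $\cV$ is Tate, so is $\cV\oplus\cV$, and theorem \ref{finite} applies.
For the converse, use proposition \ref{stable} for $\cV\oplus\cV$, on which
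$M_h$ acts diagonally. The graph of any $\alpha\in\End_\Gamma(V_l)$ is stable
under $M_{h,\QQ_l}$, so $\alpha\in E_l$. If $U\subset V_l$ is
$\Gamma$-stable, then $U\oplus0$ is stable under the reductive group
$M_{h,\QQ_l}$. So $U$ is the image of an idempotent of $E_l$, whose kernel is
a $\Gamma$-stable complement.
\end{proof}

\begin{rem}
Part (a) is theorem 5.5 of \cite{UY}, with openness weakened to Zariski
density. In the second paragraph of theorem 5.2 there, the quantifier over
$\mu$ is printed on the Tate side only. It has to be read on both sides, as
in theorem \ref{main}: the proof in \cite[section 5.1]{UY} uses finiteness
for each structure that is shown to be Tate, and for its square. For the
standard symplectic representation alone, finiteness is Faltings' theorem,
from which \cite{UY} does not claim to deduce the Mumford-Tate conjecture
(see remark 4.5 there). Part (b) is the statement for one representation.
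\end{rem}

\end{document}
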